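\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\nt}{\medskip\noindent}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf #1}}
\newcommand{\PP}{{\bf P}}
\newcommand{\I}{{\cal I}}
\newcommand{\OO}{{\cal O}}
\newcommand{\done}{\hfill$\Box$}

\begin{document}
\begin{center}
{\bf An Elementary Proof of Bertram's Vanishing Theorem\\
for Determinantal Varieties and Curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{0. Introduction.}
Consider a smooth complex subvariety $Y\subset\PP^n$ of codimension $r>0$, with ideal sheaf $\I$. Following Bertram \cite{B}, we attach two integers to it:

\medskip

$d_Y$, the least $d$ for which forms of degree at most $d$ generate $\I$, and

\medskip

$e_Y$, the least $e$ for which
$$H^i(\PP^n,\I^k(p))=0\quad\mbox{whenever } i>0,\ k\ge 0,\ p\ge e+(k-1)d_Y.$$

When $Y$ is cut out by quadrics, the theorem of Bertram, Ein and Lazarsfeld \cite{BEL} gives $e_Y\le 2r-n$. For several classical embeddings there is a bound that does not grow with $n$:

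\nt{\bf Theorem 1:} (i) The universal determinantal varieties satisfy:

\medskip

(a) (Generic) $e_Y\le -1$ for the Segre variety $\PP^{a-1}\times\PP^{b-1}$, $a,b\ge2$.

\medskip

(b) (Symmetric) $e_Y\le 0$ for the quadratic Veronese image of $\PP^{a-1}$, $a\ge2$.

\medskip

(c) (Skew) $e_Y\le -3$ for the Pl\"ucker image of $G(2,a)$, $a\ge4$.

\nt (ii) Let $Y$ be a curve of genus $g$ embedded by a complete linear series. If $g\le1$, or if the degree is at least $2g+3$, then $e_Y\le1$.

\medskip

This statement contains all the new bounds of \cite{B}. There, (ii) is proved for $g\le 1$ and for degree greater than $(8g+2)/3$, which forces degree at least $2g+3$ when $g\ge2$. In the other degrees $\ge 2g+3$ it is proved with finitely many possible exceptions $(k,p)$. Vermeire \cite{V} removed the exceptions.

Bertram applies Nadel vanishing to log canonical divisors on the blow-up along $Y$. To produce the divisors he uses the spaces of complete linear maps, quadrics and skew forms in (i), and stable pairs and iterated blow-ups of secant varieties in (ii). In higher genus he also needs Rathmann's theorem \cite{R}, the case $k=2$, which rests on a cohomology computation on the triple product of the curve. Vermeire's proof of (ii) uses three successive secant blow-ups and the theorem on formal functions. The cohomology of generic determinantal and Pfaffian thickenings has since been studied in much greater generality by Raicu \cite{Ra} and Perlman \cite{P}, using representation theory; see also \cite{BCRV}.

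The proof given here needs no blow-up, no vanishing theorem of Kodaira type and no representation theory. For (i) we quote Serre vanishing and semicontinuity. For (ii) we quote the general position theorem, and the classical fact that a curve of degree $\ge 2g+2$ is projectively normal and cut out by quadrics.

The paper is arranged as follows. In \S1 we prove two short lemmas. In \S2 we combine them to show, in positive characteristic, that one form with a squarefree leading monomial can bound $e_Y$. In \S3 we write down such a form and deduce (i). The constants $-1,0,-3$ arise as $1-c$, where $c=2,1,4$ counts the diagonals of length one in the matrix. In \S4, which is independent of \S\S1--3, we deduce (ii) from a $3\times3$ determinant. The appendix proves a classical lemma on finite sets of points.

\nt{\bf Remarks:} Proving vanishing by splitting Frobenius, with a twist by a divisor, is the method of Mehta, Ramanan and Ramanathan \cite{MR,RR}. Splittings of maximal multiplicity along a subvariety come from \cite{LMP} (see also \cite{LT}), and the use of squarefree leading terms from Knutson \cite{K}. Products of minors along diagonals appear in \cite{MSV} and in work of Seccia. Closest to \S\S1--3 is the paper of De Stefani, Monta\~no and N\'u\~nez-Betancourt \cite{DMN}, who use such products to split the symbolic powers of all three kinds of ideals and to study their asymptotic regularity. Our observation is that the variables left over supply enough of a twist to reduce Bertram's bounds to Serre vanishing.

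In \S4, Lemma 4.1 is Saint-Donat's theorem on quadrics of rank at most four \cite{S}, with a note of which line bundles occur. The bundle $P$ and the statement of Proposition 4.2 are Rathmann's, and Vermeire showed that the case $k=2$ controls all higher powers. What we add is the short proof of Proposition 4.2 and a direct passage from it to all $k$.

The theorem of \cite{BEL} and Bertram's general log canonical criterion are neither used nor reproved.

\sect{\S 1. Serre Vanishing and the Trace of Frobenius:}
The first lemma is the usual Rees algebra argument (compare \cite{CHT}).

\nt{\bf Lemma 1.1:} Let $\I$ be an ideal sheaf on $\PP^n$, over a field $K$, generated by forms of degree $d$. There is an integer $t_0$ such that
$$H^i(\PP^n,\I^m(dm+t))=0\quad\mbox{for all } i>0,\ m\ge0,\ t\ge t_0.$$

{\bf Proof:} Let variables $z_1,\dots,z_N$ act on $\bigoplus_{m\ge0}\I^m(dm)$ as multiplication by the generating forms. This sheaf is then a quotient of $\OO_{\PP^n}[z_1,\dots,z_N]$. So it is the direct image of a coherent sheaf under the affine map $\PP^n_A\to\PP^n_K$, where $A=K[z_1,\dots,z_N]$. Apply Serre vanishing over the noetherian ring $A$ (\cite{H}, III.5.2) to that coherent sheaf. \done

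\medskip

Now let $K={\bf F}_\ell$ with $\ell$ prime, and let $q$ be a power of $\ell$. Define a $K$-linear map $T$ from $K[x_0,\dots,x_n]$ to itself by
$$T\big(\mu^q(x_0\cdots x_n)^{q-1}\big)=\mu\quad\mbox{for every monomial }\mu,$$
and $T=0$ on all other monomials. Then $T(h^qw)=hT(w)$ for all polynomials $h,w$. Hence $T$ extends to fractions by $T(w/h^q)=T(w)/h$, and gives maps of sheaves of abelian groups
$$T:\OO_{\PP^n}\big(qp+(q-1)(n+1)\big)\to\OO_{\PP^n}(p).$$

\nt{\bf Lemma 1.2:} Suppose $\I$ is locally generated by $r$ elements, and let $k\ge1$. Then $T$ sends sections lying in $\I^{\,q(k-1)+1+r(q-1)}$ to sections lying in $\I^k$.

\medskip

{\bf Proof:} Let $y_1,\dots,y_r$ be local generators. Such a section is locally a sum of terms $y^\alpha w$ with $\sum\alpha_j=q(k-1)+1+r(q-1)$. Write $\alpha_j=q\beta_j+\gamma_j$ with $0\le\gamma_j\le q-1$. Then $q\sum\beta_j>q(k-1)$, so $T(y^\alpha w)=y^\beta T(y^\gamma w)$ lies in $\I^k$. \done

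\sect{\S 2. The Strategy:}
Give the variables integer weights. If exactly one monomial of a form has the greatest weight, call it the {\bf leading monomial}. Leading monomials multiply when forms are multiplied.

\nt{\bf Proposition 2.1:} Let $Y\subset\PP^n$ be smooth of codimension $r$ over ${\bf F}_\ell$, with $\I$ generated by forms of degree $d$. Suppose there is a form $f$ such that:

\medskip

(i) $f\in H^0(\PP^n,\I^r(n+e))$, and

\medskip

(ii) $f$ has a squarefree leading monomial.

\nt Then $H^i(\PP^n,\I^k(p))=0$ for all $i>0$, $k\ge1$ and $p\ge e+(k-1)d$.

\medskip

{\bf Proof:} Scale $f$ so that its leading coefficient is $1$, and let $u$ be the product of the $1-e$ variables missing from its leading monomial. The form $(uf)^{q-1}$ has leading term $(x_0\cdots x_n)^{q-1}$, and $T$ kills every other monomial of that degree. Therefore
$$T\big((uf)^{q-1}\big)=1.$$
Put $m=q(k-1)+1$ and $p'=qp+(q-1)(1-e)$, and consider the additive maps of sheaves
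$$\I^k(p)\xrightarrow{\ h\,\mapsto\, u^{q-1}h^q\ }\I^m(p')
\xrightarrow{\ w\,\mapsto\, T(f^{q-1}w)\ }\I^k(p).$$
The first is defined because $qk\ge m$. The second is defined by Lemma 1.2, because $f^{q-1}w$ lies in $\I^{m+r(q-1)}$ and has degree $qp+(q-1)(n+1)$. Their composition sends $h$ to $hT((uf)^{q-1})=h$. So $H^i(\I^k(p))$ injects into $H^i(\I^m(p'))$. But
$$p'-dm=q\big(p+1-e-(k-1)d\big)+e-1-d\ \ge\ q+e-1-d,$$
and so the latter group is zero for large $q$, by Lemma 1.1. \done

\sect{\S 3. Universal Determinantal Varieties:}
Let $X=(x_{ij})$ be (a) the generic $a\times b$ matrix, (b) the generic symmetric $a\times a$ matrix, or (c) the generic alternating $a\times a$ matrix. Its independent entries are the coordinates of $\PP^n_{\bf Z}$. Let $\I$ be generated by the $2\times2$ minors in (a) and (b), and by the $4\times4$ Pfaffians in (c). These are the usual equations of the Segre, Veronese and Pl\"ucker embeddings, so they define a scheme $Y$ smooth over ${\bf Z}$. Its fibers have $d_Y=2$, and their dimension $n-r$ is $a+b-2$, $a-1$ and $2a-4$ respectively.

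\nt{\bf Lemma 3.1:} The $s\times s$ minors of $X$ in (a) and (b), and its $2s\times2s$ Pfaffians in (c), are sections of $\I^{s-1}(s)$.

\medskip

{\bf Proof:} Work on a chart $x_{uv}=1$. In (a) and (b) we have $x_{ij}\equiv x_{iv}x_{uj}$ modulo $\I$, so $X$ is the sum of a matrix of rank one and a matrix with entries in $\I$. Expand a minor by linearity in its columns. A nonzero term takes at most one column from the first matrix, and so lies in $\I^{s-1}$.

In (c) we have $x_{ij}\equiv x_{ui}x_{vj}-x_{uj}x_{vi}$, so the $2$-form with matrix $X$ is $\omega=\alpha\wedge\beta+\eta$, where $\alpha,\beta$ are $1$-forms and $\eta$ has coefficients in $\I$. The Pfaffians are the coefficients of
$$\frac{\omega^s}{s!}=\frac{\eta^s}{s!}+\alpha\wedge\beta\wedge\frac{\eta^{s-1}}{(s-1)!}.$$
The coefficients of $\eta^t/t!$ are Pfaffians of $\eta$, and so lie in $\I^t$. \done

\medskip

Partition the $n+1$ variables into {\bf diagonals}. In (a), group the $x_{ij}$ by the value of $j-i$. In (b), do the same for the $x_{ij}$ with $i\le j$. In (c), group the $x_{ij}$ with $i<j$ by the value of $i+j$. Let $c$ be the number of diagonals of length one.
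$$\begin{array}{c|c|l|c}
 &\mbox{number of diagonals}&\mbox{those of length one}&c\\ \hline
\mbox{(a)}&a+b-1&x_{1b},\ x_{a1}&2\\
\mbox{(b)}&a&x_{1a}&1\\
\mbox{(c)}&2a-3&x_{12},\ x_{13},\ x_{a-2,a},\ x_{a-1,a}&4
\end{array}$$
In each case there are $n-r+1$ diagonals.

For a diagonal $D$, let $f_D$ be the minor with main diagonal $D$ in (a) and (b), and the Pfaffian on the $2|D|$ indices occurring in $D$ in (c).

\nt{\bf Proposition 3.2:} The form $f=\prod_{|D|\ge2}f_D$ is a section of $\I^r(n+1-c)$. For suitable weights it has a squarefree leading monomial, with coefficient $\pm1$.

\medskip

{\bf Proof:} The degree of $f$ is $\sum_{|D|\ge2}|D|=n+1-c$. By Lemma 3.1, $f$ lies in the power of $\I$ with exponent
$$\sum_D(|D|-1)=(n+1)-(n-r+1)=r.$$

Recall the rearrangement inequality: for strictly increasing sequences $(i_\nu)$ and $(j_\nu)$, the sum $\sum i_\nu j_{\pi(\nu)}$ is greatest only when the permutation $\pi$ is the identity, and least only when $\pi$ reverses the order. In (a) and (b), give $x_{ij}$ weight $ij$. The leading term of $f_D$ is then the product of the variables in $D$. In (c), give $x_{ij}$ weight $-ij$. The terms of $f_D$ correspond to the fixed-point-free involutions $\pi$ of its index set, and have weights $-\frac12\sum i\,\pi(i)$. The leading term comes from the order-reversing involution, and up to sign it is again the product of the variables in $D$. The diagonals are disjoint, so the product of these leading terms is squarefree. \done

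\nt{\bf Proof of Theorem 1(i):} Set $e=1-c$, which is $-1$, $0$ or $-3$, and let $p\ge e+2(k-1)$. If $k=0$, then $p\ge e-2\ge-n$ because $n+e=\deg f\ge2$, so $\OO_{\PP^n}(p)$ has no higher cohomology.

If $k\ge1$, Propositions 2.1 and 3.2 give the vanishing over each ${\bf F}_\ell$. The sheaves $\I^j/\I^{j+1}$ are locally free on $Y$, so $\OO/\I^k$ is flat over ${\bf Z}$. Hence $\I^k$ is flat over ${\bf Z}$, and restricts on each fiber to the $k$th power of the ideal sheaf. Semicontinuity (\cite{H}, III.12.8) gives the vanishing over ${\bf Q}$. By extension of scalars it holds over every field. \done

\sect{\S 4. Curves:}
We return to the complex numbers. Let $C\subset\PP^n$ be a smooth curve of genus $g$, embedded by the complete linear series of a line bundle $L$. We use two classical facts.

\medskip

(1) A line bundle of degree at least $2g+2$ embeds $C$ as a projectively normal curve whose ideal is generated by quadrics (\cite{L}, Theorem 1.8.53).

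\medskip

(2) A general hyperplane section of an irreducible nondegenerate curve in $\PP^{m+1}$ consists of distinct points, any $m+1$ of which are linearly independent (\cite{ACGH}, III.1).

\medskip

We write $[s]$ for a section $s$ regarded as a linear form on projective space.

\nt{\bf Lemma 4.1:} Let $M$ be a line bundle of degree at least $2g+2$. The kernel of ${\rm Sym}^2H^0(M)\to H^0(M^2)$ is spanned by determinants
$$\begin{vmatrix}[a_1b_1]&[a_1b_2]\\ {}[a_2b_1]&[a_2b_2]\end{vmatrix},
\qquad a_i\in H^0(A),\quad b_j\in H^0(B),$$
where $M=A\otimes B$ runs over the factorizations with $H^1(A)=H^1(B)=0$.

\medskip

{\bf Proof:} Embed $C$ by $M$ in $\PP^{m+1}$, where $m=\deg M-g-1$. Then $m+1\le\deg M\le2m$. Let $\Gamma$ be the divisor of a general $h\in H^0(M)$. By (2) and Lemma A1, a quadric $Q$ containing $C$ is congruent modulo $h$ to a sum of products $\lambda\mu$ vanishing on $\Gamma$, where $\lambda$ and $\mu$ are linear forms that are nonzero modulo $h$.

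For each such product, split $\Gamma=\Gamma_1+\Gamma_2$ so that $\lambda$ vanishes on $\Gamma_1$ and $\mu$ on $\Gamma_2$. Put $A=\OO_C(\Gamma_1)$ and $B=\OO_C(\Gamma_2)$, and let $a_1,b_1$ be sections defining these divisors. We can then write
$$h=a_1b_1,\qquad\lambda=a_1b_2,\qquad\mu=a_2b_1.$$
The corresponding determinant vanishes on $C$ and is congruent to $-\lambda\mu$ modulo $h$. Adding these determinants to $Q$ gives a quadric that contains $C$ and is divisible by $h$. It is zero, since $C$ lies in no hyperplane.

Finally, each $\Gamma_i$ lies in a $\PP^{m-1}$, so by (2) it has at most $m$ points, and they are independent. As $H^1(M)=0$, it follows that $H^1(M(-\Gamma_i))=0$ for $i=1,2$. These two groups are $H^1(B)$ and $H^1(A)$. \done

\medskip

Suppose $\deg L\ge2g+2$. Put $W=H^0(\PP^n,\I(2))$ and $N^*=\I/\I^2$. By (1) there is an exact sequence of vector bundles on $C$:
$$0\to P\to W\otimes\OO_C\to N^*(2)\to0.$$
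The fiber of $P$ at a point consists of the quadrics in $W$ that are singular there.

\nt{\bf Proposition 4.2:} If $\deg L\ge2g+3$, then $H^1(C,P\otimes L^t)=0$ for all $t\ge1$.

\medskip

{\bf Proof:} Fix $x\in C$ and put $M=L(-x)$. The quadrics singular at $x$ form the space ${\rm Sym}^2H^0(M)$, so the fiber of $P$ at $x$ is spanned by the determinants of Lemma 4.1. Let $Q$ be one of them, with its bundles $A$ and $B$, so that $L=A\otimes B(x)$. Regard $b_1,b_2$ as sections of $B(x)$ vanishing at $x$. Since $H^1(B)=0$, there is a section $b_3$ of $B(x)$ not vanishing at $x$. Expansion along the last row defines an element
$$\sigma=\begin{vmatrix}[a_1b_1]&[a_1b_2]&[a_1b_3]\\
{}[a_2b_1]&[a_2b_2]&[a_2b_3]\\ b_1&b_2&b_3\end{vmatrix}\ \in\ W\otimes H^0(B(x)),
\qquad\mbox{with }\ \sigma(x)=b_3(x)\,Q.$$

For every $y\in C$, the quadric $\sigma(y)$ is singular at $y$. To see this, trivialize $A$ and $B(x)$ at $y$, so that evaluation at $y$ gives a point $\hat y$ of the affine space $H^0(L)^*$. Subtract $a_i(y)$ times the last row of $\sigma(y)$ from row $i$, for $i=1,2$. The entries of those two rows become the functions $[a_ib_j]-a_i(y)b_j(y)$, which vanish at $\hat y$. So the determinant vanishes there to second order.

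Thus $\sigma$ is a section of $P\otimes B(x)$. In other words it is a map $A\to P\otimes L$, and its image at $x$ is spanned by $Q$. Letting $Q$ run through a basis of the fiber, we get a map
$$\bigoplus_\nu A_\nu\to P\otimes L,\qquad H^1(A_\nu)=0,$$
which is onto at $x$ and therefore has a cokernel of finite support. Since $L$ is effective, $H^1(A_\nu\otimes L^{t-1})=0$ as well. Twist by $L^{t-1}$ and use the right exactness of $H^1$ on a curve. \done

\nt{\bf Proof of Theorem 1(ii):} The case $k=0$ is clear. The curves with $g\le1$ and $\deg L<2g+3$ are the plane cubic, the conic and the elliptic quartic. For the cubic, $d_Y=3$ and $\I^k(p)=\OO_{\PP^2}(p-3k)$ with $p-3k\ge-2$, so the vanishing holds. The other two have degree $2g+2$ and are complete intersections of quadrics, so $P=0$. We may therefore assume that (1) applies to $L$, so that $d_Y=2$, and that $H^1(P\otimes L^t)=0$ for $t\ge1$.

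Let $j\ge0$ and $t=p-2j\ge1$. Taking symmetric powers gives a surjection
$${\rm Sym}^jW\otimes L^t\to{\rm Sym}^j(N^*(2))\otimes L^t=(\I^j/\I^{j+1})(p).$$
The target has no higher cohomology, because $H^1(L^t)=0$. The kernel is zero for $j=0$ and is otherwise a quotient of ${\rm Sym}^{j-1}W\otimes P\otimes L^t$, so it has no $H^1$. The map is therefore onto on global sections. By projective normality, every element of ${\rm Sym}^jW\otimes H^0(L^t)$ lifts to ${\rm Sym}^jW\otimes H^0(\OO_{\PP^n}(t))$, which multiplies into $H^0(\I^j(p))$. Hence
$$H^0(\I^j(p))\to H^0\big((\I^j/\I^{j+1})(p)\big)$$
is onto. The long exact sequence now gives $H^i(\I^{j+1}(p))\cong H^i(\I^j(p))$ for all $i>0$.

If $p\ge2k-1$, this applies to $j=0,\dots,k-1$, and so
$H^i(\I^k(p))\cong H^i(\OO_{\PP^n}(p))=0$. \done

\sect{Appendix. Quadrics through points in general position.}
The following lemma is due to Saint-Donat \cite{S}; see \cite{JP} for another proof and a generalization.

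\nt{\bf Lemma A1:} Let $\Gamma\subset\PP^m$ be a set of points with $m+1\le|\Gamma|\le2m$, any $m+1$ of which are independent. Call a product of two linear forms {\it good} if it vanishes on $\Gamma$. Then every quadratic form $Q$ vanishing on $\Gamma$ is a sum of good products.

\medskip

{\bf Proof:} Choose coordinates $x_0,\dots,x_m$ so that $\Gamma$ consists of the coordinate points $v_0,\dots,v_m$ and further points $z_1,\dots,z_s$, where $s\le m-1$. Let $\Lambda$ be the (possibly empty) span of the $z_\alpha$, with coordinates $y_1,\dots,y_s$ dual to these points.

Suppose first that $Q$ vanishes on $\Lambda$. Then $Q=\sum x_i\mu_i$, with linear forms $\mu_i$ vanishing on $\Lambda$. Evaluation at $v_i$ gives $\mu_i(v_i)=0$, so each $x_i\mu_i$ is good.

In general, $Q|_\Lambda$ is a combination of the monomials $y_\alpha y_\beta$ with $\alpha\ne\beta$. By the first case, it is enough to show that each of these is the restriction of a sum of good products. Extend $y_\beta$ to a linear form on $\PP^m$. It vanishes at $z_\alpha$, so it is a sum of forms $\lambda=cx_i+c'x_j$ that each vanish at $z_\alpha$. For each such $\lambda$, the $s+2\le m+1$ points $v_i,v_j,z_1,\dots,z_s$ are independent, so $y_\alpha$ extends to a linear form $\mu$ vanishing at $v_i$ and $v_j$. Now $\mu$ vanishes at $v_i$, $v_j$ and all $z_\gamma$ with $\gamma\ne\alpha$, while $\lambda$ vanishes on the rest of $\Gamma$. So these products $\lambda\mu$ are good, and their sum restricts to $y_\alpha y_\beta$. \done

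\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, {\it Geometry of Algebraic Curves I}, Springer, 1985.

\bibitem[B]{B} A. Bertram, An application of a log version of the Kodaira vanishing theorem to embedded projective varieties, arXiv:alg-geom/9707001.

\bibitem[BEL]{BEL} A. Bertram, L. Ein and R. Lazarsfeld, Vanishing theorems, a theorem of Severi, and the equations defining projective varieties, J. Amer. Math. Soc. 4 (1991), 587--602.

\bibitem[BCRV]{BCRV} W. Bruns, A. Conca, C. Raicu and M. Varbaro, {\it Determinants, Gr\"obner Bases and Cohomology}, Springer, 2022.

\bibitem[CHT]{CHT} S. D. Cutkosky, J. Herzog and N. V. Trung, Asymptotic behaviour of the Castelnuovo--Mumford regularity, Compositio Math. 118 (1999).

\bibitem[DMN]{DMN} A. De Stefani, J. Monta\~no and L. N\'u\~nez-Betancourt, Blowup algebras of determinantal ideals in prime characteristic, arXiv:2109.00592.

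\bibitem[H]{H} R. Hartshorne, {\it Algebraic Geometry}, Springer, 1977.

\bibitem[JP]{JP} J. Jung and E. Park, On completely decomposable defining equations of points in general position in $\PP^n$, arXiv:2007.06893.

\bibitem[K]{K} A. Knutson, Frobenius splitting, point-counting, and degeneration, arXiv:0911.4941.

\bibitem[L]{L} R. Lazarsfeld, {\it Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[LMP]{LMP} V. Lakshmibai, V. B. Mehta and A. J. Parameswaran, Frobenius splittings and blow-ups, J. Algebra 208 (1998).

\bibitem[LT]{LT} N. Lauritzen and J. F. Thomsen, Maximal compatible splitting and diagonals of Kempf varieties, arXiv:1004.2847.

\bibitem[MR]{MR} V. B. Mehta and A. Ramanathan, Frobenius splitting and cohomology vanishing for Schubert varieties, Ann. of Math. 122 (1985).

\bibitem[MSV]{MSV} L. E. Miller, A. K. Singh and M. Varbaro, The $F$-pure threshold of a determinantal ideal, arXiv:1210.6729.

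\bibitem[P]{P} M. Perlman, Regularity and cohomology of Pfaffian thickenings, arXiv:1711.02777.

\bibitem[Ra]{Ra} C. Raicu, Regularity and cohomology of determinantal thickenings, Proc. London Math. Soc. 116 (2018).

\bibitem[RR]{RR} S. Ramanan and A. Ramanathan, Projective normality of flag varieties and Schubert varieties, Invent. Math. 79 (1985).

\bibitem[R]{R} J. Rathmann, An infinitesimal approach to a conjecture of Eisenbud and Harris, arXiv:1604.06069.

\bibitem[S]{S} B. Saint-Donat, Sur les \'equations d\'efinissant une courbe alg\'ebrique, C. R. Acad. Sci. Paris S\'er. A 274 (1972).

\bibitem[V]{V} P. Vermeire, On the regularity of powers of ideal sheaves, Compositio Math. 131 (2002); arXiv:math/9911171.

\end{thebibliography}
\end{document}
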